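\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\per}{per}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}

\title{Real eigenvalues of products of random matrices: monotonicity and the threshold for a real spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical work going back to 2013 indicates that a product of independent real random matrices gains real eigenvalues with every new factor. We prove this for orthogonally invariant factors in every dimension. Multiplying by any such factor cannot decrease the expected number of real eigenvalues or the probability of a real spectrum. For Gaussian and truncated orthogonal factors, the number of real eigenvalues increases in the stochastic order. The proofs recover the law of this number from the diagonal of the QR decomposition, on which matrix multiplication acts by convolution. For Gaussian products we also show that the number of complex pairs is a sum of independent Bernoulli variables, and that an $n\times n$ product acquires a real spectrum after $(8+o(1))\,n\log n$ factors. The transition window is determined exactly.
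\end{abstract}

\section{Introduction}

A large real random matrix usually has few real eigenvalues. If $G$ is $n\times n$ with independent standard Gaussian entries, their expected number is asymptotic to $\sqrt{2n/\pi}$ \cite{EKS}, and Edelman \cite{Edelman} showed that
\begin{equation}
\PP(\text{all eigenvalues of $G$ are real})=2^{-n(n-1)/4}.
\end{equation}
Products behave differently. While studying the entanglement of real two-qubit states, Lakshminarayan \cite{Lak} found that for $n=2$ this probability rises from $1/\sqrt2$ to $\pi/4$ when $G$ is replaced by a product of two independent copies. His simulations of $P_m=G_1\cdots G_m$ indicated that the probability of a real spectrum and the expected number of real eigenvalues keep growing with $m$, and that the latter approaches $n$ exponentially fast. Similar growth was later seen for other ensembles \cite{HJL}.

Much has been proved since. Forrester \cite{F14} wrote the probability of a real spectrum as a determinant of Meijer $G$-functions and showed that it tends to $1$ as $m\to\infty$. Reddy \cite{Reddy} extended the limit to orthogonally invariant factors. Determinantal formulas for the whole distribution are known for Gaussian \cite{FI} and truncated orthogonal \cite{FIK} factors. For fixed $m$ and large $n$, the mean is asymptotic to $\sqrt{2mn/\pi}$ \cite{Simm} and the fluctuations are Gaussian \cite{FS}. Akemann and Byun \cite{AB} found the mean and variance when $m$ is proportional to $n$, where a positive fraction of the eigenvalues is real. These results do not compare $m$ with $m+1$. To our knowledge the observed monotonicity has remained unproved in general dimension, even for Gaussian factors, and the number of factors needed for a fully real spectrum has not been determined.

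We settle both questions by adapting the method of Mej\'ia, Zapata and Botero \cite{MZB}. They found the spectrum of a difference of two random quantum states by convolving the laws of the diagonal entries, and then returning to eigenvalues through the derivative principle of Christandl \emph{et al.}\ \cite{CDKW}. For products, the diagonal that convolves is that of the QR decomposition, as in Newman's work on Lyapunov exponents \cite{Newman}. For complex matrices the return to eigenvalues is due to Kieburg and K\"osters \cite{KK}; see also \cite{KZ}. We derive a real version. Its kernel is only piecewise polynomial. Each piece is preserved by the convolution, so all change in the number of real eigenvalues comes from the walls between pieces, and we can control the sign of that change.

Section \ref{results} states the results. Section \ref{exact} proves the real version of the principle (Theorem \ref{principle}). Section \ref{mono} proves monotonicity (Theorems \ref{general} and \ref{stochastic}). Section \ref{asym} proves the Bernoulli decomposition and the threshold (Theorems \ref{bernoulli} and \ref{threshold}). A computation with $2\times2$ matrices is left to the Appendix.

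\section{Main Results}\label{results}

Let $n\ge2$. A random matrix $X\in GL_n(\mathbb R)$ is \emph{isotropic} if $UXV$ has the same law as $X$ for all $U,V\in O(n)$. Let $N(X)$ be the number of its real eigenvalues and $k(X)=(n-N(X))/2$ the number of non-real conjugate pairs.

Write $X=QR$, with $Q$ orthogonal and $R$ upper triangular with positive diagonal. We number the diagonal from the bottom:
\[
r(X)=(r_0,\dots,r_{n-1}),\qquad r_p=R_{n-p,n-p}.
\]
For the Gaussian matrix, the $r_p$ are independent and $r_p\sim\chi_{p+1}$. If $X$ is isotropic and $Y=Q'R'$ is independent of $X$, then $XQ'$ is a copy of $X$ independent of $R'$. Hence
\begin{equation}\label{conv}
r(XY)\overset{d}{=}r(X)\,r(Y),
\end{equation}
where vectors are multiplied entry by entry.

\subsection{The exact law of the number of real eigenvalues}

\begin{thm}\label{principle}
Let $X$ be isotropic with a density, and put $r_n=\infty$. Then
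\begin{equation}\label{det}
\E\,z^{k(X)}=\E\det\big[z\,\mathbf 1_{a<b}+(1-z)\,\mathbf 1_{r_a<r_b}\big]_{a,b},
\end{equation}
where $a$ runs over the even and $b$ over the odd integers in $[0,2\lceil n/2\rceil)$. Moreover,
\begin{equation}\label{mean}
\E\,k(X)=\sum_{p=0}^{n-2}\PP(r_p>r_{p+1}).
\end{equation}
\end{thm}

For example, for the $4\times4$ Gaussian matrix, \eqref{det} at $z=0$ gives $\frac7{16}-\frac5{16}=\frac18$, which is Edelman's value.

\subsection{Monotonicity}

The two quantities studied in \cite{Lak} are monotone under no assumption beyond isotropy.

\begin{thm}\label{general}
If $X$ and $Y$ are independent and isotropic, then
\[
\E N(XY)\ge\E N(X),\qquad \PP(N(XY)=n)\ge\PP(N(X)=n).
\]
\end{thm}

For the classical ensembles the whole distribution is monotone. Call a random vector $\xi=(\xi_0,\dots,\xi_{n-1})$ \emph{divisible} if its entries are independent and the law of $\xi_p$ is proportional to $t^p\mu(dt)$, where $\mu$ is the law of a positive variable with infinitely divisible logarithm. Logarithms of gamma and beta variables are infinitely divisible, so $r(G)$ is divisible.

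\begin{thm}\label{stochastic}
Let $X$ and $X'$ be isotropic. Suppose that $r(X')\overset d=r(X)\,\xi$, with $\xi$ divisible and independent of $X$. Then
\begin{equation}\label{order}
\PP(N(X')\ge n-2j)\ \ge\ \PP(N(X)\ge n-2j)\qquad\text{for all }j.
\end{equation}
For $X=P_m$ and $X'=P_{m+1}$, the inequality is strict for all $m\ge1$ and $0\le j<\lfloor n/2\rfloor$.
\end{thm}

\subsection{Fluctuations and the threshold}

\begin{thm}\label{bernoulli}
Let $X$ be isotropic with a density, and suppose the entries of $r(X)$ are independent. Then $k(X)$ is distributed as a sum of $\lfloor n/2\rfloor$ independent Bernoulli variables.
\end{thm}

This applies to $P_m$ for all $m$ and $n$. The law of $k(P_m)$ is therefore log-concave, and it obeys a central limit theorem along any sequence $(m,n)$ for which its variance diverges. For a single Gaussian matrix, and its elliptic deformation, the Bernoulli property is in \cite{F24}.

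\begin{thm}\label{threshold}
Fix $x\in\mathbb R$, and let $n\to\infty$ with
\[
m=8n\left(\log n-\tfrac32\log\log n+x+o(1)\right).
\]
Then $k(P_m)$ converges in law to a Poisson variable of mean $e^{-x}/(2\sqrt\pi)$. In particular,
\[
\PP(N(P_m)=n)\longrightarrow\exp\left(-\frac{e^{-x}}{2\sqrt\pi}\right).
\]
\end{thm}

By monotonicity, for each $\delta>0$ the probability of a real spectrum tends to $0$ when $m\le(8-\delta)n\log n$, and to $1$ when $m\ge(8+\delta)n\log n$.

\subsection{Corollaries: comparisons and rates}

Let $A,B$ be fixed invertible matrices and $U,V$ independent Haar orthogonal matrices. The spectrum of $AGB$ has the same law as that of $G\cdot UBAV$. Theorem \ref{general} then shows that correlations of Kronecker type can only help.

\begin{corollary}
We have $\E N(AGB)\ge\E N(G)$ and $\PP(N(AGB)=n)\ge2^{-n(n-1)/4}$.
\end{corollary}

Next let $T_\ell$ be an $n\times n$ corner of a Haar matrix in $O(n+\ell)$. The QR decomposition of an $(n+\ell)\times n$ Gaussian matrix gives $G=T_\ell R$, where $R$ is triangular, independent of $T_\ell$, and has independent $r_p(R)\sim\chi_{p+1+\ell}$. Dividing Mellin transforms shows that the $r_p(T_\ell)^2$ are independent $\mathrm{Beta}(\frac{p+1}2,\frac\ell2)$ variables. So $r(T_\ell)$ and $r(R)$ are divisible. Also $r(T_{\ell+1})\overset d=r(T_\ell)\xi$, with $\xi_p^2\sim\mathrm{Beta}(\frac{p+1+\ell}2,\frac12)$. Theorem \ref{stochastic} gives the following.

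\begin{corollary}
The number of real eigenvalues of a product of independent truncated Haar orthogonal matrices is stochastically nondecreasing in the number of factors. In the stochastic order, $N(T_\ell)\le N(T_{\ell+1})\le N(G)$.
\end{corollary}

The last corollary, proved in Section \ref{rateproof}, gives the exact rate of the exponential approach seen in \cite{Lak}. It needs no moment assumption.

\begin{corollary}\label{rate}
Let $X_1,X_2,\dots$ be independent copies of an isotropic matrix $X$ with a density, and let $N_m=N(X_1\cdots X_m)$. Then
\[
\lim_{m\to\infty}(n-\E N_m)^{1/m}=\lim_{m\to\infty}\PP(N_m<n)^{1/m}=\max_{p\le n-2}\E\sqrt{r_p(X)/r_{p+1}(X)}<1 .
\]
\end{corollary}

\section{The Exact Law}\label{exact}

\subsection{Reduction to the diagonal}

Let $X$ have a density $f$, which we take to be a function of the singular values. Let $c_n$ be the volume of $O(n)$, normalized as the product of the areas of the unit spheres in dimensions $1,\dots,n$. Thus $c_1=2$ and $c_2=4\pi$. Put
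\[
h(r)=c_n\int f\big(\mathrm{diag}(r_{n-1},\dots,r_0)+S\big)\,dS,
\]
with $S$ ranging over strictly upper triangular matrices. By the Jacobian of the QR decomposition, $r(X)$ has density
\begin{equation}\label{balanced}
h(r)\prod_{p=0}^{n-1}r_p^{\,p}.
\end{equation}

For $x>y>0$ and $0<\theta<\pi$, let $\zeta=\sqrt{xy}\,e^{i\theta}$, $\eta=\operatorname{Im}\zeta$ and $u=(x-y)/2$. Define
\begin{equation}\label{kappa}
\kappa_{x,y}(\theta)=\frac{(x+y)\,\eta^2}{2\pi(u^2+\eta^2)}=\frac{2\eta}{\pi}\sum_{d\ge1\text{ odd}}(y/x)^{d/2}\sin d\theta .
\end{equation}
The second equality follows by summing a geometric series.

\begin{lemma}\label{two}
Let $g\ge0$ be a function of the singular values of a real $2\times2$ matrix. Then $\hat g(x,y)=\int g\left(\begin{smallmatrix}x&b\\0&y\end{smallmatrix}\right)db$ is symmetric. For every measurable $F\ge0$,
\[
\frac1{4\pi}\int g(Z)F(\zeta(Z))\,dZ=\int_{x>y>0}\hat g(x,y)\int_0^\pi F(\sqrt{xy}\,e^{i\theta})\,\kappa_{x,y}(\theta)\,d\theta\,dx\,dy .
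\]
On the left, $Z$ ranges over matrices with an eigenvalue $\zeta(Z)$ in the open upper half-plane.
\end{lemma}

The proof is in the Appendix. Now restrict $f$ to block upper triangular matrices and integrate out the entries above the diagonal blocks. The result depends only on the singular values of each block, because block diagonal orthogonal matrices act isometrically on the integrated entries. By Lemma \ref{two}, $h$ is invariant under adjacent transpositions, so it is symmetric. We call any probability density of the form \eqref{balanced} with symmetric $h$ \emph{balanced}.

Let $l=n-2j$. A generic matrix with $k=j$ has exactly $j!$ invariant flags of the following kind: the first $l$ quotients are lines, with eigenvalues of increasing modulus, and the other $j$ are planes with non-real spectrum. The manifold of flags with these dimensions has volume $c_n/(2^l(4\pi)^j)$. The Jacobian $J$ of the real Schur decomposition is the product of the distances between eigenvalues in different blocks \cite{Edelman}. Applying Lemma \ref{two} to each $2\times2$ block, we obtain
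\begin{equation}\label{law}
\PP(k(X)=j)=\frac1{n!}\int_{(0,\infty)^n}h(r)\sum_{|\pi|=j}W_\pi(r)\,dr,\qquad W_\pi=2^{-l}\sum_\varepsilon w_{\pi,\varepsilon}.
\end{equation}
Here $\pi$ is a set of $j$ disjoint pairs of indices, and $\varepsilon$ gives a sign to each unpaired index. An unpaired index $i$ represents the real eigenvalue $\varepsilon_ir_i$. A pair with values $x>y$ represents the eigenvalues $\sqrt{xy}\,e^{\pm i\theta}$. With these eigenvalues inserted in $J$,
\begin{equation}\label{w}
w_{\pi,\varepsilon}(r)=\int J\prod_{\text{pairs}}\kappa_{x,y}(\theta)\,d\theta .
\end{equation}
This is strictly positive when the entries of $r$ are distinct.

\subsection{The polynomial pieces}

We expand $J$ as in the usual Pfaffian treatment of real matrices \cite{Sinclair}. Work in the exterior algebra on $\ee_0,\dots,\ee_{n-1}$, and let $\langle\cdot\rangle$ denote the coefficient of $\ee_0\cdots\ee_{n-1}$. Set $v(x)=\sum_px^p\ee_p$. Let $v_0$ and $v_1$ be its parts with $p$ even and $p$ odd, the subscript being read modulo $2$. By \eqref{kappa} and orthogonality of sines,
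\[
\int_0^\pi\frac{v(\bar\zeta)v(\zeta)}{\zeta-\bar\zeta}\,\kappa_{x,y}(\theta)\,d\theta=C(x,y):=\sum_{p<q,\ q-p\text{ odd}}x^py^q\,\ee_p\ee_q .
\]
The Vandermonde formula now gives
\begin{equation}\label{wedge}
w_{\pi,\varepsilon}=\Big\langle v(\lambda_1)\cdots v(\lambda_l)\prod_{\text{pairs}}C(x,y)\Big\rangle,
\end{equation}
where $\lambda_1<\dots<\lambda_l$ are the numbers $\varepsilon_ir_i$.

Let $I$ be a set of indices, $\succ$ any total order on it, and $\pi$ a set of disjoint pairs in $I$. List the unpaired indices as $i_1\prec\dots\prec i_l$, and define polynomials in $r$ by
\[
\omega^\succ_\pi=v_0(r_{i_1})v_1(r_{i_2})\cdots v_{l-1}(r_{i_l})\prod_{\{i\succ i'\}\in\pi}C(r_i,r_{i'}),\qquad
\Omega_j^\succ(I)=\sum_{|\pi|=j}\omega^\succ_\pi .
\]
Sorting the real factors in \eqref{wedge} by modulus produces the sign $\prod_s\varepsilon_{i_s}^{s-1}$. Averaging over $\varepsilon$ therefore gives
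\begin{equation}\label{piece}
W_\pi(r)=\langle\omega_\pi^\succ\rangle\quad\text{when $\succ$ is the order of the entries of $r$.}
\end{equation}
For every order, $\langle\omega_\pi^\succ\rangle$ is a linear combination of the monomials $r^\sigma=\prod_ir_i^{\sigma(i)}$, where $\sigma$ permutes $\{0,\dots,n-1\}$.

\begin{lemma}\label{wall}
Let $i\succ i'$ be adjacent in the order, let $\succ'$ exchange them, and put $I'=I\setminus\{i,i'\}$. Then
\[
\Omega_j^\succ(I)-\Omega_j^{\succ'}(I)=D(r_i,r_{i'})\big(\Omega_j^\succ(I')-\Omega_{j-1}^\succ(I')\big),
\]
where $\Omega_{-1}=0$ and
\begin{equation}\label{D}
D(x,y)=v_0(y)v_1(x)+v_1(y)v_0(x)=\tfrac12\big(v(y)v(x)+v(-x)v(-y)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $x=r_i$ and $y=r_{i'}$. The exchange affects $\omega_\pi$ in only two cases. If both indices are unpaired, their factors are adjacent, and the difference is $v_s(y)v_{s+1}(x)-v_s(x)v_{s+1}(y)=D(x,y)$. If they form a pair, the difference is $C(x,y)-C(y,x)=-D(x,y)$. In both cases the remaining factors make up the corresponding $\omega$ on $I'$.
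\end{proof}

It follows that $\Omega(I)=\sum_j\Omega_j^\succ(I)$ does not depend on the order. To find the coefficient of a given monomial, order the indices by their exponents, which must be distinct. Each factor $C$ gives the smaller exponent to the higher index, so only $\pi=\emptyset$ contributes. Thus
\begin{equation}\label{total}
\Omega(I)=\sum_{\substack{p_1<\dots<p_{|I|}\\ p_s\equiv s-1\ (\mathrm{mod}\ 2)}}\per\big[r_i^{\,p_s}\big]_{i,s}\ \ee_{p_1}\cdots\ee_{p_{|I|}},
\end{equation}
where $\per$ is the permanent. In particular, $\sum_\pi W_\pi=\sum_\sigma r^\sigma$.

For the full index set, define
\[
K_j^\succ=\sum_{|\pi|\le j}\langle\omega_\pi^\succ\rangle,\qquad \Lambda^\succ=\sum_\pi|\pi|\,\langle\omega^\succ_\pi\rangle .
\]
We omit the superscript when $\succ$ is the order of the entries of the argument. The resulting function $K_j$ is symmetric. It is continuous across the walls because $D(x,x)=0$. Hence $\Phi_j=K_j/\sum_\sigma r^\sigma$ is continuous with values in $[0,1]$. Equation \eqref{law} becomes
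\begin{equation}\label{kernels}
\PP(k(X)\le j)=\frac1{n!}\int hK_j=\E\,\Phi_j(r(X)),\qquad \E\,k(X)=\frac1{n!}\int h\Lambda .
\end{equation}

\subsection{Proof of Theorem \ref{principle}}

Expand the integrand of \eqref{law} in monomials, and relabel the variables so that each monomial becomes $\prod_pr_p^p$. By \eqref{balanced}, the integral is the expectation of the coefficient of $\prod_p r_p^p$ in the piece selected by $r(X)$. It remains to compute these coefficients.

For the mean, marking one pair gives
\begin{equation}\label{Lambda}
\begin{split}
\Lambda^\succ&=\sum_{i\succ i'}\big\langle C(r_i,r_{i'})\,\Omega(\{i,i'\}^c)\big\rangle\\
&=\sum_{i\succ i'}\sum_{p=0}^{n-2}r_i^{\,p}r_{i'}^{\,p+1}\per\big[r_s^{\,q}\big]_{s\ne i,i';\ q\ne p,p+1}.
\end{split}
\end{equation}
Indeed, the complement of two exponents meets the parity condition in \eqref{total} only if they are consecutive. The required coefficient is the number of $p$ with $p\succ p+1$, which proves \eqref{mean}.

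For the generating function we use the identity
\[
v_0(x_1)v_1(x_2)\cdots v_0(x_{2s-1})v_1(x_{2s})=\sum_{\text{perfect matchings}}\ \prod_{\{i<i'\}}v_0(x_i)v_1(x_{i'}).
\]
To prove it, note that if $1$ and $2$ are not matched together, exchanging their partners reverses the sign of the term. Only matchings containing $\{1,2\}$ survive, and induction applies.

For even $n$, the sum $\sum_\pi z^{|\pi|}\omega_\pi$ is therefore a sum over perfect matchings, with a factor $v_0(y)v_1(x)+zC(x,y)$ for each pair $x>y$. For $a$ even and $b$ odd, the coefficient of $r_a^ar_b^b\,\ee_a\ee_b$ in this factor is
\[
\mathbf 1_{r_a<r_b}+z(\mathbf 1_{a<b}-\mathbf 1_{r_a<r_b}).
\]
The sum over matchings is the determinant \eqref{det}. For odd $n$, multiply on the right by a new generator $\ee_n$ and regard it as the factor $v_1$ of an extra unpaired value $r_n=\infty$. This adds a column of ones, as claimed. \qed

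\subsection{Proof of Corollary \ref{rate}}\label{rateproof}

Put $\varphi_p(s)=\E(r_p/r_{p+1})^s$ for one factor. Symmetry of $h$ gives $\varphi_p(s)=\varphi_p(1-s)$. By strict convexity, the minimum of $\varphi_p$ is $\varphi_p(1/2)<1$. By \eqref{conv} and the Cram\'er--Chernoff theorem, the $m$th root of the $p$th term of \eqref{mean} for the product tends to $\varphi_p(1/2)$. Finally, $\PP(k>0)\le\E k\le n\,\PP(k>0)$. \qed

\section{Monotonicity}\label{mono}

\subsection{Reduction to densities}

An isotropic matrix has simple spectrum almost surely. Indeed, it is similar to $U\Sigma$, where $\Sigma$ is positive diagonal and $U$ is an independent Haar matrix. The discriminant of $U\Sigma$ is analytic in $U$. It is nonzero at the signed cyclic shifts, which meet both components of $O(n)$.

Let $Z_\delta=U(I+\delta G)V$, with $U,V$ Haar and all factors independent of everything else. Then $Z_\delta X$ is isotropic, has a density, and tends to $X$ in law as $\delta\to0$. Since $N$ is locally constant at matrices with simple spectrum, $N(Z_\delta X)\to N(X)$ in law. By \eqref{conv}, applying this smoothing to both $X$ and $X'$ preserves the hypothesis of Theorem \ref{stochastic}. We may therefore assume that all matrices in Theorems \ref{general} and \ref{stochastic} have densities.

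\subsection{Proof of Theorem \ref{general} (arbitrary factors)}

We first show that for every order $\succ$ and every $r$,
\begin{equation}\label{envelope}
K_0(r)\ge K_0^\succ(r),\qquad\Lambda(r)\le\Lambda^\succ(r).
\end{equation}
Let $\Delta$ be the Vandermonde determinant. Then $K_0(r)$ is the average of $|\Delta(\varepsilon r)|$ over signs, while $K_0^\succ(r)$ is an average of terms $\pm\Delta(\varepsilon r)$. This gives the first inequality. The second follows from \eqref{Lambda}, since $x^py^{p+1}\le y^px^{p+1}$ when $x>y$.

By \eqref{conv} and \eqref{kernels}, after permuting the entries of $x$ and $y$ simultaneously,
\[
\PP(k(XY)=0)=\frac1{n!}\iint h_X(x)h_Y(y)K_0(xy)\,dy\,dx .
\]
Fix $x$, and let $\succ$ be the order of its entries. Because $h_Y$ is symmetric, $\int h_Y(y)y^\sigma dy=1$ for every $\sigma$. Hence
\[
\int h_Y(y)K_0(xy)\,dy\ \ge\ \int h_Y(y)K_0^\succ(xy)\,dy=K_0^\succ(x)=K_0(x).
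\]
Integrating in $x$ gives $\PP(k(XY)=0)\ge\PP(k(X)=0)$. The same argument with $\Lambda$ gives $\E k(XY)\le\E k(X)$. \qed

\subsection{Moving one diagonal entry}

For general $j$ we establish the analogue of \eqref{envelope} when only one index is out of place.

\begin{lemma}\label{one}
For all $j$, all $t>0$ and all $r\in(0,\infty)^n$,
\begin{equation}\label{jump}
\sum_{i=0}^{n-1}K_j(r_0,\dots,tr_i,\dots,r_{n-1})\ \ge\ (1+t+\dots+t^{n-1})\,K_j(r).
\end{equation}
If $t\ne1$ and $0\le j<\lfloor n/2\rfloor$, the inequality is strict on a nonempty open set of $r$.
\end{lemma}

\begin{proof}
By continuity we may assume that there are no ties. Let $\succ$ be the order of the entries of $r$. Each monomial $r^\sigma$ satisfies \eqref{jump} with equality, and hence so does $K_j^\succ$. It suffices to prove $K_j(r')\ge K_j^\succ(r')$ when $r'$ differs from $r$ only in entry $i$.

Let $H$ be the set of indices whose values lie between $r_i$ and $r_i'$. The order of $r'$ is reached from $\succ$ by moving $i$ past the elements of $H$ one at a time. The other indices keep their true relative order throughout. Summing Lemma \ref{wall} over these moves and over $0,\dots,j$ gives
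\[
K_j(r')-K_j^\succ(r')=\sum_{s\in H}\big\langle D\big(\max(r_i',r_s),\min(r_i',r_s)\big)\,\Omega_j(\{i,s\}^c)\big\rangle .
\]

By \eqref{D}, the factor $D$ inserts two real eigenvalues of the same sign, with moduli $r_i'$ and $r_s$, in increasing order. Write each term of $\Omega_j$ as an average over signs of products ordered as in \eqref{wedge}. Merging the two new factors into that order gives the sign $(-1)^{b_s}$, where $b_s$ counts the real eigenvalues strictly between them. Therefore
\begin{equation}\label{gain}
K_j(r')-K_j^\succ(r')=2^{1-(n-2j)}\sum_{\substack{|\pi|=j\\ i\text{ unpaired}}}\sum_\varepsilon w_{\pi,\varepsilon}(r')\sum_{\substack{s\in H\text{ unpaired}\\ \varepsilon_s=\varepsilon_i}}(-1)^{b_s}.
\end{equation}
The eigenvalues in the innermost sum are the consecutive real neighbours of $\varepsilon_ir_i'$ on one side. So $b_s$ takes the values $0,1,2,\dots$ in turn, and that sum is $0$ or $1$. The weights \eqref{w} are positive, which proves \eqref{jump}.

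If $t\neq1$, there is an open set of $r$ on which $H$ has exactly one element. If also $2j\le n-2$, some term of \eqref{gain} is then positive.
\end{proof}

\subsection{Proof of Theorem \ref{stochastic} (stochastic order)}

By \eqref{kernels}, it is enough to show that
\begin{equation}\label{goal}
\E\,\Phi_j(r\xi)\ge\E\,\Phi_j(r)
\end{equation}
whenever $r$ has a balanced density and $\xi$ is divisible and independent of $r$.

Let $\nu$ be a measure on $(0,\infty)$ with $0<\gamma=\int\sum_pt^p\,\nu(dt)<\infty$. Define a \emph{jump} as follows: choose $(p,t)$ with law $t^p\nu(dt)/\gamma$, and multiply $r_p$ by $t$. After one jump the density is again balanced, with
\[
h'(r)=\frac1\gamma\sum_p\int h(r_0,\dots,r_p/t,\dots,r_{n-1})\,\frac{\nu(dt)}t .
\]
A change of variables and Lemma \ref{one} give $\int h'K_j\ge\int hK_j$. So no jump decreases $\E\Phi_j$.

Now make a Poisson number of jumps, with mean $\gamma$. This multiplies $r$ by a vector $\xi^\nu$ with independent entries, where $\xi^\nu_p$ is the product of the points of a Poisson process of intensity $t^p\nu(dt)$. Thus \eqref{goal} holds for $\xi^\nu$, and $r\xi^\nu$ has a balanced density.

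For a general divisible $\xi$, let $\mu_s$ be the $s$th root of $\mu$ under multiplicative convolution, and take $\nu=s\mu_s$. Put $M_p=\int t^p\mu(dt)$, and let $\phi_p$ be the characteristic function of $\log\xi_p$. Weighting by $t^p$ commutes with multiplicative convolution. Hence $t^p\mu_s(dt)$ has mass $M_p^{1/s}$, and its normalization is the $s$th root of the law of $\xi_p$. The characteristic function of $\log\xi_p^\nu$ is then
\[
\exp\big(sM_p^{1/s}(\phi_p^{1/s}-1)\big)\longrightarrow\phi_p\qquad(s\to\infty).
\]
Since $\Phi_j$ is bounded and continuous, \eqref{goal} follows.

For strictness, take $r=r(P_m)$ and $\xi=r(G)$. The variable $\log\chi_1$ is not normal, so its L\'evy measure is nonzero. Let $\nu$ be a nonzero restriction of that measure to a compact set avoiding $0$, transported to $(0,\infty)$ by the exponential. Then $\xi\overset d=\xi^\nu\xi'$ with $\xi'$ divisible and independent of $\xi^\nu$. The function $h$ of $P_m$ is positive, so by Lemma \ref{one} the first jump strictly increases $\E\Phi_j$. Neither the later jumps nor $\xi'$ can decrease it. \qed

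\section{Fluctuations and the Threshold}\label{asym}

\subsection{Proof of Theorem \ref{bernoulli} (Bernoulli decomposition)}

We use two classical facts \cite{Pinkus}. By Fekete's criterion, if all minors of a matrix with consecutive rows and columns are positive, then all its minors are positive. By the Gantmacher--Krein theorem, a square matrix with this property has real positive eigenvalues.

Independence makes $h$ a product of functions of one variable, and symmetry makes these functions proportional. Thus $r_p$ has law proportional to $t^p\mu(dt)$ for an atomless $\mu$. Let $F_p$ be its distribution function, with $F_n=0$.

Each term of the determinant \eqref{det} is a product of independent factors. Therefore
\begin{equation}\label{M}
\E z^{k}=\det\big(zI+(1-z)M\big),\qquad M=T^{-1}P,
\end{equation}
where $T_{ab}=\mathbf 1_{a<b}$ and $P_{ab}=\PP(r_a<r_b)$. The matrix $T^{-1}$ subtracts from each row the next one. For odd $n$, the last column of $M$ is the last unit vector. In both parities we may thus replace $M$ in \eqref{M} by its leading block $M'$ of size $\lfloor n/2\rfloor$, whose entries are
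\[
M'_{ab}=\int g_a\,dF_b,\qquad g_a=F_a-F_{a+2}.
\]

Take $t_1<\dots<t_q$ cutting $(0,\infty)$ into intervals $I_0,\dots,I_q$ of positive $\mu$-mass. This holds for $\mu$-almost every ordered tuple. Row and column subtractions give
\[
\det\big[g_{a+2i}(t_s)\big]_{0\le i<q,\ 1\le s\le q}=\det\big[\PP(r_{a+2i}\in I_s)\big]_{0\le i,s\le q}.
\]
If $a+2q=n$, the last row and column on the right are omitted. The right side is an integral of generalized Vandermonde determinants with increasing positive arguments, so it is positive. By Fekete's criterion, all minors of $[g_a(t_s)]$ are positive.

By the Cauchy--Binet formula, each minor of $M'$ is a positive multiple of
\[
\int_{t_1<\dots<t_q}\det[g_{a_i}(t_s)]\,\det[t_s^{\,b_i}]\,\prod_s\mu(dt_s)>0 .
\]
So the eigenvalues $\alpha_i$ of $M'$ are positive, and $\E z^k=\prod_i(\alpha_i+(1-\alpha_i)z)$. A probability generating function has no positive zero, which forces $\alpha_i\le1$. The Bernoulli parameters are the numbers $1-\alpha_i$. \qed

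\subsection{Proof of Theorem \ref{threshold} (the threshold)}

Put $L=m/(8n)$ and $\psi'=(\log\Gamma)''$. For $P_m$, the entry $r_p$ is a product of $m$ independent $\chi_{p+1}$ variables. For $p<q$, Markov's inequality gives
\[
\PP(r_p>r_q)\le\E(r_p/r_q)^{(q-p)/2}=\beta_{pq}^m,\qquad
\beta_{pq}=\frac{\Gamma(\frac{p+q+2}4)^2}{\Gamma(\frac{p+1}2)\Gamma(\frac{q+1}2)} .
\]
We have $\log\beta_{pq}=-(q-p)^2\psi'(y)/16$ for some $y\in(\frac{p+1}2,\frac{q+1}2)$. Since $\psi'(y)>1/y$,
\begin{equation}\label{chernoff}
\PP(r_p>r_q)\le\exp\Big(-\frac{m(q-p)^2}{8(q+1)}\Big)\le e^{-L(q-p)^2}.
\end{equation}
It follows that $I-M=T^{-1}(T-P)$ has absolute row sums $O(e^{-L})$. All the Bernoulli parameters therefore tend to zero uniformly. The Poisson limit will follow once we find the limit of $\E k$.

Fix $p$ and put $c=(2p+3)/4$. Tilt the law of each factor by $(r_p/r_{p+1})^{1/2}$. Both chi variables then become $\chi_{p+3/2}$ variables, so
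\[
\PP(r_p>r_{p+1})=\tfrac12\,\beta_{p,p+1}^m\,\E e^{-|S|/2}.
\]
Here $S$ is a sum of $m$ independent copies of half the logarithm of a ratio of two independent $\mathrm{Gamma}(c)$ variables. Its variance is $\sigma^2=m\psi'(c)/2\ge8L$. Fourier inversion gives
\[
\tfrac12\E e^{-|S|/2}=\frac1\pi\int_{\mathbb R}\ \prod_{s\ge0}\Big(1+\frac{\theta^2}{4(c+s)^2}\Big)^{-m}\frac{d\theta}{1+4\theta^2}.
\]
Substitute $\theta=\tau/\sigma$. The product lies between $e^{-\tau^2/2}$ and $(1+\tau^2/2m)^{-m}$. By dominated convergence, the right side is $(1+o(1))\sqrt{2/\pi}/\sigma$, uniformly in $p$.

Now $\psi'(y)=1/y+O(y^{-2})$ and $m/n^2\to0$. Hence, uniformly for $n/2\le p\le n-2$,
\[
\PP(r_p>r_{p+1})=(1+o(1))\sqrt{\frac{2p}{\pi m}}\;e^{-Ln/p}.
\]
By \eqref{chernoff}, the terms of \eqref{mean} with $p<n/2$ sum to at most $ne^{-(2-o(1))L}\to0$. For the others, write $p=n-s$. Then $Ln/p=L+Ls/n+O(Ls^2/n^2)$, with a nonnegative error. A Riemann sum in $Ls/n$ gives
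\[
\E k=(1+o(1))\,\frac nL\,\frac{e^{-L}}{2\sqrt{\pi L}}+o(1)\longrightarrow\frac{e^{-x}}{2\sqrt\pi},
\]
since $L=\log n-\frac32\log\log n+x+o(1)$. \qed

\section{Conclusions}

The law of the number of real eigenvalues of an isotropic matrix can be read from the relative order of its QR diagonal entries. Since these entries convolve under multiplication, the monotonicity observed in \cite{Lak} holds for all isotropic factors and all dimensions. For Gaussian factors it holds strictly for every nontrivial tail probability, and the spectrum becomes real at $8n\log n$ factors, within a window of order $n$.

Two extensions are not proved here. For an arbitrary isotropic factor we control the mean and the probability of a real spectrum, but not the full stochastic order. The ensembles of \cite{HJL} with independent non-Gaussian entries are not isotropic, and the method does not apply to them.

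\section{Appendix: Proof of Lemma \ref{two}}

Identify $\mathbb R^2$ with $\mathbb C$ and write $Zw=\alpha e^{i\omega}w+\beta e^{i\phi}\bar w$, with $\alpha,\beta\ge0$. Then
\[
dZ=4\alpha\beta\,d\alpha\,d\beta\,d\omega\,d\phi,\qquad \det Z=\alpha^2-\beta^2,\qquad\operatorname{tr}Z=2\alpha\cos\omega .
\]
The singular values are $\alpha+\beta$ and $|\alpha-\beta|$. On matrices with $\det Z=\rho^2>0$ we may therefore write $g=g(\rho,\beta)$.

Non-real eigenvalues $\rho e^{\pm i\theta}$ satisfy $\alpha\cos\omega=\rho\cos\theta$. Each $\theta$ comes from two values of $\omega$, and $|d\omega|=\eta\,d\theta/\sqrt{\beta^2+\eta^2}$ with $\eta=\rho\sin\theta$. As $\alpha\,d\alpha=\rho\,d\rho$ at fixed $\beta$, the left side of the lemma equals
\begin{equation}\label{both}
4\iiint g(\rho,\beta)\,F(\rho e^{i\theta})\,\frac{\rho\beta\eta}{\sqrt{\beta^2+\eta^2}}\,d\rho\,d\beta\,d\theta .
\end{equation}

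For the triangular matrix, $\rho^2=xy$ and $\beta^2=u^2+b^2/4$. Both are symmetric in $x$ and $y$, so $\hat g$ is symmetric. Next, $dx\,dy=4\rho\,d\rho\,du/(x+y)$. Counting both signs of $b$, we have $db=4\beta\,d\beta/\sqrt{\beta^2-u^2}$ for $\beta>u$. Insert \eqref{kappa} and use
\[
\int_0^\beta\frac{\eta^2\,du}{(u^2+\eta^2)\sqrt{\beta^2-u^2}}=\frac{\pi\eta}{2\sqrt{\beta^2+\eta^2}}.
\]
The right side of the lemma then also equals \eqref{both}. \qed

\end{document}
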